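\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\git}{/\!\!/}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Symplectic quotients and the Liouville form]
{A short proof that symplectic quotients have symplectic singularities}
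\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex reductive group, $V$ a $G$-module, and $\mu$ the moment map of
$V\oplus V^\ast$. Herbig, Schwarz, and Seaton proved that $\mu^{-1}(0)\git G$ is a graded
Gorenstein symplectic variety when $(V,G)$ is $3$-large. We give a short proof, in which the
Liouville $1$-form is extended to a resolution by lifting curves from the quotient to
$\mu^{-1}(0)$. It requires no symplectic slice theorem, no estimate for the singular locus of
the quotient, and no extension theorem of Flenner or Namikawa. It applies to every $2$-large
module, and to every $1$-large module whose symplectic quotient is normal.
\end{abstract}

\maketitle

% ---------------------------------------------------------------------------

\section{Introduction}
\label{sec:Intro}

Let $G$ be a complex reductive group, possibly disconnected, with Lie algebra $\lieg$, and let
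$V$ be a finite dimensional $G$-module. The action of $G$ on $T^\ast V=V\oplus V^\ast$ has the
moment map
\[
    \mu\co V\oplus V^\ast\to\lieg^\ast,\qquad \mu(v,\xi)(A)=\xi(Av).
\]
The zero scheme $N$ of $\mu$ is called the \emph{shell}, and $N\git G=\Spec\C[N]^G$ is the
\emph{complex symplectic quotient}. We grade $\C[N]^G$ by total degree on $V\oplus V^\ast$.

The purpose of this paper is to give a short proof of the main theorem of Herbig, Schwarz, and
Seaton \cite[Theorem 1.1]{HSS20}. That theorem is the $3$-large case of the following
statement, whose terms are recalled in Section \ref{sec:Background}.

\begin{theorem}
\label{thrm:Main}
If $(V,G)$ is $2$-large, and so in particular if it is $3$-large, then $N\git G$ is a
symplectic variety with rational singularities, and $\C[N]^G$ is graded Gorenstein.
\end{theorem}

The full hypothesis serves only to make $N\git G$ normal. What we actually prove is the
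following, for which we know no earlier reference.

\begin{theorem}
\label{thrm:Normal}
The conclusions of Theorem \ref{thrm:Main} hold whenever $(V,G)$ is $1$-large and $N\git G$ is
normal.
\end{theorem}

The difficulty lies in extending the symplectic form to a resolution of singularities. In
\cite{HSS20} this is deduced from Flenner's theorem \cite{Flenner}, which requires the singular
locus to have codimension at least four. That bound comes from a symplectic slice theorem and
estimates for the fixed spaces of isotropy groups, and a computation of homotopy groups is used
to identify the smooth locus. A later criterion \cite[Section 5]{HSS24} passes instead through
rational singularities and Namikawa's theorem \cite{NamikawaExtension}. Recently, Fu and Liu
\cite[Theorem 1.1]{FuLiu} obtained symplectic, and even terminal, singularities for all
$2$-large actions on smooth affine varieties. Theirs is the simplest earlier proof that we know.
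It avoids the homotopy computation, but it retains the symplectic slice theorem, the estimates
for fixed spaces, and Flenner's theorem.

We use none of these three. On a dense open subset of $N\git G$, the symplectic form is
$d\lambda$ for a $1$-form $\lambda$ whose pullback to $N$ is the polynomial Liouville form
$\theta$ of $V\oplus V^\ast$. If $\lambda$ had a pole on a resolution, it would have a pole on
some curve. After a ramified cover, that curve lifts to $N$, where $\lambda$ becomes $\theta$
and has no pole. But ramified covers do not remove poles. Hence $\lambda$ extends, and so does
$d\lambda$. The top power of $d\lambda$ then generates the canonical module in the required
degree. The argument is indifferent to the size of the singular locus, so it also applies to
quotients that are singular in codimension two; see Example \ref{ex:A1}. For the same reason, it
does not recover terminality.

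Several of the ingredients are known. The dimension count in Section \ref{subsec:Normality} is
the usual one, see \cite[Section 9]{Schwarz} and \cite[Section 3.1]{HSS20}. The description of an
open subset of $N\git G$ as a cotangent bundle is classical in symplectic reduction and appears
in the present setting in \cite{FuLiu}. Testing the regularity of a form on a ramified cover is
how Beauville treats finite quotients \cite[Proposition 2.4]{Beauville}, and the same principle
is central to the work of Huber and J\"order \cite{HuberJorder}. Descent of forms along
reductive quotients of smooth varieties was studied by Brion \cite{Brion} when the quotient is
smooth, and by Jamet \cite[Section 4]{Jamet}, who obtained extension to a resolution when all
orbits are closed with finite isotropy. The use of the top power of a homogeneous symplectic
form is familiar from conical symplectic varieties, see for instance \cite{NamikawaEquiv}. Our
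contribution is to apply curve lifting to the Liouville form on the singular variety $N$, which
makes the study of the singular strata unnecessary.

Section \ref{sec:Background} fixes definitions and states the general results that we quote.
In Section \ref{sec:AuxResults} we construct $\lambda$, prove that the shell is normal, and
show that $\lambda$ extends. Both theorems are deduced in Section \ref{sec:Proof}.

% ---------------------------------------------------------------------------

\section{Background and definitions}
\label{sec:Background}

Varieties are complex, reduced, and irreducible, and $X_\sm$ is the smooth locus of $X$.
We put $n=\dim V$ and $g=\dim G$.

\subsection{Quotients and properties of $(V,G)$}
\label{subsec:BackQuot}

Let $P$ be an affine $G$-scheme of finite type with quotient map $p\co P\to P\git G$. We use
the following standard facts \cite[Chapter 0, \S2 and Chapter 1, \S2]{GIT}.
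\begin{enumerate}
\item[(Q1)] The map $p$ is surjective and sends closed $G$-stable sets to closed sets.
\item[(Q2)] For any morphism $T\to P\git G$, the projection $T\times_{P\git G}P\to T$ is the
    quotient map for the action of $G$ on the second factor.
\item[(Q3)] Every invariant function on a closed $G$-stable subscheme of $P$ extends to an
    invariant function on $P$.
\item[(Q4)] If $P$ is a variety, or a normal variety, then so is $P\git G$.
\end{enumerate}

Write $q\co V\to Z=V\git G$ for the quotient map of $V$. The points of $Z$ correspond to the
closed orbits, and they are stratified by the conjugacy class of the isotropy group. The dense
open stratum is denoted $Z_\pr$, its isotropy groups are called \emph{principal}, and
$V_\pr=q^{-1}(Z_\pr)$. Let $V_{(r)}$ be the set of $v\in V$ with $\dim G_v=r$.

\begin{definition}
\label{def:Large}
For $k\geq 1$, the module $(V,G)$ is \emph{$k$-large} if its principal isotropy groups are
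finite, $\codim(V\smallsetminus V_\pr)\geq k$, and $\codim V_{(r)}\geq r+k$ for $1\leq r\leq g$.
\end{definition}

From Luna's theory \cite[Section III]{Luna} we need only the description of the principal
stratum of $V$.

\begin{theorem}[Luna]
\label{thrm:Luna}
If the principal isotropy group $H$ is finite, then $Z_\pr$ is smooth and
$q\co V_\pr\to Z_\pr$ is an \'etale locally trivial bundle with fiber $G/H$. In particular, for
$v\in V_\pr$ the differential $dq_v$ is surjective with kernel $\lieg v\simeq\lieg$.
\end{theorem}

\subsection{Symplectic singularities and graded Gorenstein rings}
\label{subsec:BackSing}

\begin{definition}[Beauville \cite{Beauville}]
A normal variety $X$ is a \emph{symplectic variety}, or has \emph{symplectic singularities}, if
$X_\sm$ carries a closed non-degenerate $2$-form whose pullback to a resolution $Y\to X$
extends to a regular $2$-form on $Y$.
\end{definition}

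The extension property does not depend on the resolution, and it passes to open subsets in the
classical topology. We quote one result on these varieties \cite[Proposition 1.3]{Beauville}.

\begin{theorem}[Beauville]
\label{thrm:Beauville}
Symplectic varieties are Gorenstein and have rational singularities.
\end{theorem}

Let $R$ be a finitely generated $\N$-graded Cohen--Macaulay algebra of dimension $m$ with
$R_0=\C$, and let $K_R$ be its graded canonical module \cite[Section 3.6]{BrunsHerzog}. Then $R$
is \emph{graded Gorenstein} if $K_R$ is free on one generator of degree $m$. Equivalently, $R$
is Gorenstein with $a$-invariant $-m$. The next fact is well known, and we recall its proof in
order to keep track of the grading.

\begin{lemma}
\label{lem:Canonical}
If $R$ is also normal and $X=\Spec R$, then $K_R$ is graded isomorphic to the module of regular
$m$-forms on $X_\sm$, graded by the weights of the $\C^\times$-action.
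\end{lemma}
\begin{proof}
Let $f_1,\dots,f_m$ be a homogeneous system of parameters. Put $S=\C[f_1,\dots,f_m]$ and
$\sigma=df_1\wedge\dots\wedge df_m$. As graded modules, $K_S=S\sigma$ and
$K_R=\Hom_S(R,S\sigma)$ \cite[Section 3.6]{BrunsHerzog}. Let $\Tr$ be the trace of the extension
of fraction fields. Sending $a\sigma$ to the map $r\mapsto\Tr(ar)\sigma$ preserves degrees and
identifies $K_R$ with the rational forms $a\sigma$ such that $\Tr(aR)\subset S$. By Dedekind's
formula for the different \cite[Chapter III, \S6]{Serre}, this condition says that $a$ has a
pole of order at most $e_D-1$ along each prime divisor $D\subset X$, where $e_D$ is the
ramification index over $\Spec S$. Since $\sigma$ vanishes to order exactly $e_D-1$ along $D$,
these are the forms that are regular on $X_\sm$.
\end{proof}

% ---------------------------------------------------------------------------

\section{Auxiliary results}
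\label{sec:AuxResults}

From now on $(V,G)$ is $1$-large, and $\pi\co N\to X=N\git G$ is the quotient map. In dual
coordinates $z_j$ on $V$ and $w_j$ on $V^\ast$, the \emph{Liouville form} is
\[
    \theta=\sum_{j=1}^n w_j\,dz_j.
\]
It is $G$-invariant, and $d\theta$ is, up to sign, the standard symplectic form. The projection
$N\to V$ induces a morphism $X\to Z$. Let $U\subset X$ be the inverse image of $Z_\pr$, and set
\[
    N^\circ=\pi^{-1}(U)=N\cap(V_\pr\times V^\ast).
\]

\subsection{The shell over the principal stratum}
\label{subsec:Principal}

\begin{lemma}
\label{lem:Cotangent}
The scheme $N^\circ$ is a smooth variety of dimension $2n-g$, the map $\pi\co N^\circ\to U$ is
a submersion, and $U\simeq T^\ast Z_\pr$. The tautological $1$-form $\lambda$ of this cotangent
bundle satisfies
\begin{equation}
\label{eq:Liouville}
    \pi^\ast\lambda=\theta|_{N^\circ}.
\end{equation}
\end{lemma}
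\begin{proof}
Dualizing the last statement of Theorem \ref{thrm:Luna} gives an exact sequence of vector
bundles over $V_\pr$,
\[
    0\to q^\ast T^\ast Z_\pr\to V_\pr\times V^\ast\to V_\pr\times\lieg^\ast\to 0,
\]
whose maps are $(v,\eta)\mapsto(v,\eta\circ dq_v)$ and $(v,\xi)\mapsto(v,\mu(v,\xi))$. Thus
$N^\circ$ is the vector bundle $V_\pr\times_{Z_\pr}T^\ast Z_\pr$ of rank $n-g$. As $q$ is
invariant, $G$ acts on the first factor only. By (Q2), $\pi\co N^\circ\to U$ is the projection
to $T^\ast Z_\pr$, which is a submersion because $q|_{V_\pr}$ is. At a point $(v,\xi)$ with
$\xi=\eta\circ dq_v$, both sides of Equation \eqref{eq:Liouville} send a tangent vector
$(\dot v,\dot\xi)$ to $\eta(dq_v(\dot v))=\xi(\dot v)$.
\end{proof}

\subsection{Normality of the shell}
\label{subsec:Normality}

\begin{lemma}
\label{lem:Normal}
The schemes $N$ and $X$ are varieties. They are normal if $(V,G)$ is $2$-large.
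\end{lemma}
\begin{proof}
Let $(V,G)$ be $k$-large with $k\geq1$. By Definition \ref{def:Large}, the set
$V_{(r)}\smallsetminus V_\pr$ has dimension at most $n-r-k$ for every $r\geq 0$. The fiber of $N$
over $v\in V_{(r)}$ is the annihilator of $\lieg v$, which has dimension $n-g+r$. Therefore
\[
    \dim(N\smallsetminus N^\circ)\leq 2n-g-k.
\]
Since $N$ is defined by $g$ equations, all of its components have dimension at least $2n-g$.
Hence the smooth variety $N^\circ$ is dense in $N$, and $N$ is an irreducible complete
intersection that is smooth in codimension $k-1$. By Serre's criteria, $N$ is reduced, and it is
normal if $k\geq2$. The claims about $X$ follow from (Q4).
\end{proof}

\subsection{Extension of the form $\lambda$}
\label{subsec:Extension}

We begin with a standard lifting property of reductive quotients.

\begin{lemma}
\label{lem:Lift}
Let $f\co C\to X$ be a morphism from a smooth curve, and let $c\in C$. There are a smooth curve
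$C'$, a nonconstant morphism $h\co C'\to C$ with $c\in h(C')$, and a morphism
$\gamma\co C'\to N$ such that $\pi\circ\gamma=f\circ h$.
\end{lemma}
\begin{proof}
We may assume that $C$ is affine. By (Q2), the projection $p\co C\times_X N\to C$ is a quotient
map. The closure of $p^{-1}(C\smallsetminus\{c\})$ is $G$-stable, so by (Q1) its image is closed
and contains $C\smallsetminus\{c\}$. This closure therefore contains a point $x$ over $c$.
Choose an irreducible curve in it that passes through $x$ and is not contained in $p^{-1}(c)$.
Let $C'$ be the normalization of that curve, and let $h$ and $\gamma$ be the two projections.
\end{proof}

The following is the main step of the proof.

\begin{proposition}
\label{prop:Extend}
Let $Y$ be a smooth variety and $f\co Y\to X$ a morphism whose image meets $U$. Then the form
$f^\ast\lambda$ on $f^{-1}(U)$ extends to a regular $1$-form on $Y$.
\end{proposition}
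\begin{proof}
Suppose first that $Y=C$ is a curve and that $f^\ast\lambda$ has a pole of order $m\geq1$ at
$c\in C$. Take $h$ and $\gamma$ as in Lemma \ref{lem:Lift} and a point $c'\in h^{-1}(c)$. By
Equation \eqref{eq:Liouville}, on the dense open subset $\gamma^{-1}(N^\circ)$ of $C'$ we have
\[
    h^\ast f^\ast\lambda=\gamma^\ast\pi^\ast\lambda=\gamma^\ast\theta.
\]
The right side is regular at $c'$, since $\gamma$ is a morphism to $V\oplus V^\ast$ and $\theta$
is polynomial. However, in suitable analytic coordinates at $c'$ and $c$, the map $h$ is $t=s^e$
with $e\geq 1$, and
\[
    h^\ast(t^{-m}\,dt)=e\,s^{-e(m-1)-1}\,ds.
\]
So the left side has a pole at $c'$, a contradiction.

Now let $Y$ be arbitrary. If $f^\ast\lambda$ is not regular, it has a pole of some order $m\geq1$
along a prime divisor $E$. Near a general point $c$ of $E$, the divisor $E$ is smooth with local
equation $t$, it coincides with $Y\smallsetminus f^{-1}(U)$, and $f^\ast\lambda=t^{-m}\beta$ with
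$\beta$ regular and $\beta(c)\neq0$. Choose a vector in $T_cY$ on which neither $dt$ nor $\beta$
vanishes, and a smooth locally closed curve $C\subset Y$ through $c$ that is tangent to it. Then
$C$ meets $f^{-1}(U)$, and $(f|_C)^\ast\lambda$ has a pole of order $m$ at $c$. This contradicts
the case of curves.
\end{proof}

\begin{example}
\label{ex:A1}
Let $G=\C^\times$ act on $V=\C^2$ with weights $1$ and $-1$. This module is $1$-large but not
$2$-large. The quotient $X$ is the cone $xy=b^2$, where $x=z_1z_2$, $y=w_1w_2$, and
$b=z_1w_1=z_2w_2$, and we have $\lambda=b\,dx/x$. The singular point has codimension two, so
Flenner's theorem does not apply. The minimal resolution is covered by charts $(x,s)$ and $(y,u)$
with $b=sx=uy$. In them, $\lambda$ becomes the regular form $s\,dx=2y\,du+u\,dy$.
\end{example}

% ---------------------------------------------------------------------------

\section{Proof of Theorems \ref{thrm:Main} and \ref{thrm:Normal}}
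\label{sec:Proof}

By Lemma \ref{lem:Normal}, Theorem \ref{thrm:Main} is a special case of Theorem
\ref{thrm:Normal}. So assume that $(V,G)$ is $1$-large and that $X$ is normal.

\subsection{Symplectic singularities of $N\git G$}
\label{subsec:Symplectic}

Applying Proposition \ref{prop:Extend} to the inclusion of $X_\sm$, we extend $\lambda$ to
$X_\sm$. Let $\omega=d\lambda$, a closed $2$-form on $X_\sm$. If $f\co Y\to X$ is a resolution,
the same proposition extends $f^\ast\lambda$ to $Y$, and the differential of this extension
extends $f^\ast\omega$.

It remains to check that $\omega$ is non-degenerate, for which we use the usual descent of
Hamiltonian vector fields. Let $\varphi\in\C[X]$. By (Q3), it is the restriction of some
$F\in\C[V\oplus V^\ast]^G$. Let $\delta$ be the $G$-invariant vector field on $V\oplus V^\ast$
with $\iota_\delta\,d\theta=dF$. For $A\in\lieg$, viewed as a vector field, the corresponding
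component of $\mu$ is $\mu^A=\theta(A)$. Since $\theta$ is invariant, $d\mu^A=-\iota_A\,d\theta$,
and so
\[
    \delta(\mu^A)=d\theta(\delta,A)=dF(A)=0.
\]
Thus $\delta$ induces a $G$-invariant derivation of $\C[N]$, and hence a derivation
$\overline\delta$ of $\C[X]$. By Equation \eqref{eq:Liouville}, on $N^\circ$ we have
\[
    \pi^\ast(\iota_{\overline\delta}\,\omega)
    =(\iota_\delta\,d\theta)|_{N^\circ}=dF|_{N^\circ}=\pi^\ast d\varphi.
\]
As $\pi\co N^\circ\to U$ is a surjective submersion, $\iota_{\overline\delta}\,\omega=d\varphi$
on $U$, and by density on all of $X_\sm$. The differentials $d\varphi$ span every cotangent space
of $X_\sm$, so $\omega$ is non-degenerate.

Therefore $X$ is a symplectic variety. By Theorem \ref{thrm:Beauville}, it is Gorenstein with
rational singularities.

\subsection{The graded Gorenstein property}
\label{subsec:Graded}

The grading of $R=\C[X]$ comes from the scalar action of $\C^\times$ on $V\oplus V^\ast$. This
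action preserves $N^\circ$, and $\theta$ has weight $2$. By Equation \eqref{eq:Liouville}, so do
$\lambda$ and $\omega$. Write $\dim X=2d$. Then $\omega^d$ is a nowhere vanishing $2d$-form on
$X_\sm$ of weight $2d$. Since $X$ is normal, $\C[X_\sm]=R$, so the regular $2d$-forms on $X_\sm$
are exactly the elements of $R\,\omega^d$. By Lemma \ref{lem:Canonical}, $K_R$ is free on one
generator of degree $2d=\dim R$. Thus $R$ is graded Gorenstein, and both theorems are proved.
\qed

\begin{remark}
\label{rem:Real}
In \cite{HSS20}, the complex symplectic quotient is defined by complexifying the real one. For
$1$-large modules this gives $X$, by \cite[Corollary 4.3]{HerbigSchwarz} or by the following
argument. Fix a maximal compact subgroup $K\subset G$ and a $K$-invariant Hermitian product on
$V$. The map $v\mapsto(v,\langle\,\cdot\,,v\rangle)$ identifies $V$ with a real form of
$V\oplus V^\ast$, and it identifies the zero set $M$ of the real moment map with the real points
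of $N$. A shortest vector in a principal orbit is orthogonal to that orbit, so it gives a real
point of $N^\circ$. Since the variety $N$ has a smooth real point, $M$ is Zariski dense in $N$.
Taking invariants, we obtain $\R[M/K]\otimes_\R\C=\C[X]$. Hence Theorems \ref{thrm:Main} and
\ref{thrm:Normal} hold with either definition. Under their hypotheses $\R[M/K]$ is graded
Gorenstein as well, because this property is unaffected by extending the ground field.
\end{remark}

% ---------------------------------------------------------------------------

\end{document}
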